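# Dimension Reduction for Optimal Transport: The Borderline Case of the Earth Mover's Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Johnson–Lindenstrauss transform preserves the Earth Mover's Distance (EMD) between two measures on $n$ points using $O(\log n)$ dimensions, and for arbitrary inputs it needs that many. For several other geometric problems, a dimension that depends only on the doubling dimension $\operatorname{ddim}$ of the input is enough. We ask whether this is also true for EMD.

We prove that a Gaussian map to $O_\varepsilon(\operatorname{ddim}+\log\log n)$ dimensions preserves EMD within factor $1\pm\varepsilon$. For doubling inputs this is an exponential improvement. We also prove that the dependence on $n$ cannot be removed. Every random linear map that does not expand distances in mean square needs $\Omega(\log\log\log n)$ dimensions, even for constant approximation and constant doubling dimension.

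EMD turns out to be the borderline case among the transport costs $\|x-y\|^p$. On doubling inputs, the dimension that a Gaussian map needs is bounded for $p<1$, unbounded but $O(\log\log n)$ for $p=1$, and $\Theta(\log n)$ for $p>1$.

## 1 Introduction

A dimension reduction is *oblivious* if the map is chosen without seeing the data. The standard example is the Johnson–Lindenstrauss (JL) Lemma [JL84]: a random linear map to $t=O(\varepsilon^{-2}\log n)$ dimensions preserves all distances among $n$ given points within factor $1\pm\varepsilon$. Since many geometric algorithms pay a factor exponential in $t$, one would like a smaller dimension when only the value of a particular problem has to be preserved.

The *doubling dimension* $\operatorname{ddim}(P)$ of the input $P$ often makes this possible. A dimension depending only on $\varepsilon$ and $\operatorname{ddim}(P)$ suffices for nearest-neighbor search [IN07], uniform facility location [HJKY25], and maximum matching [GJK+25]. Huang et al. [HJKY25] set bounds of this form as the goal for fundamental problems, and Gao et al. [GJK+25] ask which problems admit data-dependent bounds.

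We study optimal transport. For probability measures $\mu,\nu$ on an $n$-point set $P\subset\mathbb R^d$ and an exponent $p>0$, let
$$T_p(\mu,\nu)=\min_\pi\sum_{x,y\in P}\pi(x,y)\,\|x-y\|^p,$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. The Earth Mover's Distance is $\mathrm{EMD}=T_1$. It includes minimum-cost bipartite matching as the case of uniform measures.

Izzo, Silwal and Zhou [ISZ21, Theorem 4.4] showed that a Gaussian map to $o(\log n)$ dimensions can shrink the matching cost by an unbounded factor. To our knowledge, nothing better than the JL Lemma was known for doubling inputs, and no lower bound growing with $n$ was known for them either.

> On doubling inputs, can EMD be preserved in $o(\log n)$ dimensions? Can the dimension be independent of $n$?

### 1.1 Main results

We answer the first question positively and the second negatively. A *Gaussian JL map* is a matrix $G\in\mathbb R^{t\times d}$ with independent $N(0,1/t)$ entries. We write $G\mu$ for the image of $\mu$ under $G$, and $\tilde O$ hides a factor $\log(1/\varepsilon)$.

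**Theorem 1.1** (informal version of Theorem 3.1). *For a Gaussian JL map with suitable $t=\tilde O(\varepsilon^{-2}(\operatorname{ddim}(P)+\log\log n))$, with probability at least $2/3$,*
$$\mathrm{EMD}(G\mu,G\nu)\in(1\pm\varepsilon)\,\mathrm{EMD}(\mu,\nu).$$

The masses and the aspect ratio of $P$ are arbitrary. For fixed $\varepsilon$ and doubling dimension, an overhead of $2^{O(t)}$ in the target space is therefore polylogarithmic in $n$, whereas the JL Lemma makes it polynomial.

**The dependence on $n$ is necessary.** Our lower bound is not specific to Gaussians. Call a random linear map $G$ *normalized* if $\mathbb E\|Gx\|^2\le\|x\|^2$ for all $x$. The usual dense, sparse and fast JL maps are all normalized.

**Theorem 1.2** (informal version of Theorem 4.1). *For every normalized random linear map $G:\mathbb R^n\to\mathbb R^t$, there are two measures on at most $n$ points, of doubling dimension $O(1)$, whose EMD shrinks by a factor $\Omega((\log\log n)^{c/t})$ with probability at least $2/3$. Here $c>0$ is universal. In particular, constant approximation requires $t=\Omega(\log\log\log n)$.*

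Thus minimum-cost bipartite matching behaves differently from maximum matching and facility location.

We do not determine the exact growth rate for EMD, which lies between $\log\log\log n$ and $\log\log n$. Also, Theorem 1.1 concerns the optimal value, and makes no claim about lifting transport plans.

### 1.2 Various cost exponents

For every other exponent we determine the dependence on $n$ exactly.

**Theorem 1.3** (informal version of Theorems 3.1 and 5.1). *Consider Gaussian JL maps and $(1\pm\varepsilon)$-approximation of $T_p$. For fixed $p<1$, dimension $\tilde O(\varepsilon^{-2}\operatorname{ddim}(P))$ suffices. For fixed $p>1$, dimension $\Omega(\varepsilon^{-2}\log n)$ is necessary even when $\operatorname{ddim}(P)=O(1)$.*

In particular, low doubling dimension does not help for the quadratic Wasserstein distance.

| Exponent | Upper bound | Lower bound | Reference |
|---|---|---|---|
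| $0<p<1$ | $O(1)$ | trivial | Theorem 3.1 |
| $p=1$ | $O(\log\log n)$ | $\Omega(\log\log\log n)$ | Theorems 3.1, 4.1 |
| $p>1$ | $O(\log n)$ | $\Omega(\log n)$ | [JL84], Theorem 5.1 |

*Table 1. Target dimension of a Gaussian JL map, for fixed $\varepsilon$ and $p$ and a sufficiently large constant doubling dimension.*

### 1.3 Other related work

Our upper bound starts from the work of Jiang, Krauthgamer, Sapir, Silwal and Yue [JKSSY25] on clustering with discrete centers. They analyze $O(\log n)$ scales around the points of an optimal solution. They also introduce *relaxed contraction*, under which a cost must be preserved only up to a cap. Terms of order $\log\log n$ appear as well in the bounds for minimum spanning tree in [NSIZ21] and for min-sum clustering in [DK26].

Our lower bound builds on the recent negative solution [OAI26] of the problem of Lang and Plaut [LP01, GKL03]. That work constructs a doubling subset of Hilbert space with no bi-Lipschitz embedding into any $\mathbb R^t$. We borrow its crossing colored strips, and its idea of maximizing the horizontal stretch first and the vertical stretch second. Its proof uses compactness and gives no rate. Moreover, non-embeddability does not by itself obstruct preserving an optimal value, as facility location shows.

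The quantity $\mathbb E\,\mathrm{EMD}(G\mu,G\nu)$ is a $t$-dimensional form of the sliced Wasserstein distance [RPDB11]. Theorems 3.1 and 4.1 also bound how well this quantity approximates EMD.

### 1.4 Technical overview

**The upper bound.** We cannot control every transport plan in the target space, so we work with a dual potential $f$. To make $f$ Lipschitz in the target space, replace it by
$$x\mapsto\min_y\{f(y)+(1-\varepsilon)^{-1}\|Gx-Gy\|\}.$$
If $f$ takes values in $[0,R]$, this leaves $f(x)$ unchanged whenever the distances from $x$ are preserved up to the cap $R$. This condition is relaxed contraction at the single point $x$. A union bound over $O(\log n)$ scales establishes it at most endpoints of an optimal plan.

With arbitrary masses there may be many more relevant scales. We therefore split them into well-separated bands and build one potential per band. The potentials are filtered so that their sum remains Lipschitz.

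**The lower bound.** Suppose that $G$ preserves EMD on a set $P$. By duality, every Lipschitz function on $P$ is then, up to a constant factor, the expectation of a random function that is Lipschitz after projection. We view this random function as a Lipschitz map $F$ into $L^2$.

The set $P$ has horizontal strips displaced in directions $e_i$, which cross vertical strips displaced in directions $e'_m$. In low dimension, the vectors $Ge_i$ can be matched cheaply to the vectors $Ge'_m$. This forces $F$ to deviate from an affine map along the rows or along the columns. In a Hilbert space, such a deviation increases the stretch of $F$ at the next scale.

The difficulty is that gaining vertical stretch may cost horizontal stretch. We join the vertical strips into one slowly bending sheet, which reduces this cost from $1/W$ to $1/W^2$ for strips of relative width $W$. A potential with geometrically decreasing weights then yields a contradiction after an explicit number of scales.

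## 2 Preliminaries

The letters $c,C$ denote positive universal constants, unless stated otherwise. For $p\le1$, the cost $\|x-y\|^p$ is a metric, and Kantorovich–Rubinstein duality [Vil03] gives
$$T_p(\mu,\nu)=\max\Big\{\int f\,d(\mu-\nu):\ |f(x)-f(y)|\le\|x-y\|^p\text{ for all }x,y\Big\}.$$
An optimal $f$ satisfies $f(a)-f(b)=\|a-b\|^p$ on the support of every optimal coupling. A basic optimal coupling has at most $2n$ pairs in its support.

### 2.1 Doubling dimension

**Definition 2.1** ([GKL03]). The doubling dimension $\operatorname{ddim}(P)$ is the least $D$ such that each ball in $P$ is covered by $2^D$ balls in $P$ of half its radius.

By iteration, a ball of radius $R$ is covered by $(2R/r)^D$ balls of radius $r\le R$. Every subset of $P$ has doubling dimension at most $2D$.

### 2.2 Dimension reduction

For a finite set $U$ of unit vectors, let $w(U)=\mathbb E\max_{u\in U}\langle Z,u\rangle$, where $Z$ is a standard Gaussian vector. If $U$ is covered by $(C/\theta)^D$ balls of radius $\theta$ for every $\theta\le1$, then Dudley's inequality [Ver18, Section 8.1] gives $w(U)=O(\sqrt D)$.

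We use two known facts about a Gaussian JL map $G\in\mathbb R^{t\times d}$.

**Lemma 2.2** ([Gor88]). *For $s>0$, with probability at least $1-e^{-s^2/2}$,*
$$\min_{u\in U}\|Gu\|\ge\big(\sqrt{t-1}-w(U)-s\big)/\sqrt t.$$

**Lemma 2.3** ([HJKY25, Lemma 3.21], following [IN07]). *There is a universal $L>1$ such that the following holds. If $Y\subset\mathbb R^d\setminus B(0,1)$ and $t>C\operatorname{ddim}(Y)$, then with probability at least $1-e^{-ct}$, all $y\in Y$ satisfy $\|Gy\|\ge1/L$.*

## 3 The upper bound

This section proves Theorem 1.1 and the first half of Theorem 1.3. When $p=1$, read $1/(1-p)$ as $\infty$.

**Theorem 3.1.** *Let $0<p\le1$, $0<\varepsilon\le1/10$, $D\ge1$ and $n\ge3$. Let $G\in\mathbb R^{t\times d}$ be a Gaussian JL map with*
$$t\ge C\varepsilon^{-2}\Big(D+\log\frac1{\varepsilon p}+\log\min\Big\{\log n,\frac1{1-p}\Big\}\Big).$$
*Let $\mu,\nu$ be probability measures on a set $P\subset\mathbb R^d$ with $|P|\le n$ and $\operatorname{ddim}(P)\le D$. Then with probability at least $2/3$,*
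$$T_p(G\mu,G\nu)\in(1\pm\varepsilon)\,T_p(\mu,\nu).$$
*The expectation of $T_p(G\mu,G\nu)$ lies in the same interval.*

The proof uses two lemmas, proved in Sections 3.1 and 3.2. The first is the relaxed contraction of [JKSSY25], applied to the distances from one point.

**Lemma 3.2.** *Let $a\in P$, $0<r<R$ and $0<\delta<1/2$. Suppose that $t\ge C\varepsilon^{-2}(D+\log(1/\delta)+\log\log(4R/r))$. With probability at least $1-\delta$, every $y\in P$ with $\|y-a\|\ge r$ satisfies*
$$\|Gy-Ga\|\ge(1-\varepsilon)\min\{\|y-a\|,R\}.$$

The second lemma removes the large scales or the small scales from a Lipschitz function. Put $q=\lceil1/\varepsilon\rceil$ and
$$\Lambda=\max\big\{1/\varepsilon,\ \min\{2n,\ \varepsilon^{-q/(1-p)}\}\big\}.$$

**Lemma 3.3.** *Let $\rho(x,y)=\|Ax-Ay\|^p$ for a linear map $A$. Let $g:P\to\mathbb R$ be $1$-Lipschitz with respect to $\rho$, and let $s>0$.*

*(a) Given at most $2n$ pairs $(a,b)$ with $g(a)-g(b)=\rho(a,b)\le s$, there is a $1$-Lipschitz $g':P\to[0,\Lambda s]$ with $g'(a)-g'(b)\ge(1-3\varepsilon)\rho(a,b)$ on these pairs.*

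*(b) There is a $1$-Lipschitz $g''$ with $|g''-g|\le s$ such that, for every integer $k\ge1$,*
$$\rho(x,y)\le s/\Lambda^k\quad\Longrightarrow\quad|g''(x)-g''(y)|\le\varepsilon^k\rho(x,y).$$

**Proof of Theorem 3.1.** Write
$$\kappa(x,y)=\|x-y\|^p,\qquad\kappa_G(x,y)=\|Gx-Gy\|^p,\qquad\rho=\kappa_G/(1-\varepsilon).$$
Let $T=T_p(\mu,\nu)$ and $T_G=T_p(G\mu,G\nu)$. Fix a basic optimal coupling $\pi$ and an optimal potential $f$. An *edge* is a pair $(a,b)$ in the support of $\pi$ with $a\ne b$.

*Expansion.* We have $T_G\le\sum\pi(a,b)\kappa_G(a,b)$. For a unit vector $e$,
$$\mathbb E\big|\|Ge\|^p-1\big|\le\mathbb E\big|\|Ge\|^2-1\big|\le\sqrt{2/t}.$$
By Markov's inequality, $T_G\le(1+\varepsilon)T$ with probability at least $9/10$. Jensen's inequality gives $\mathbb E\kappa_G^2\le\kappa^2$, and hence $\mathbb ET_G\le T$.

*Bands.* Let $\Theta=\Lambda^5$. Classify the edges by $\lfloor\log_\Theta\kappa(a,b)\rfloor$ modulo $q$. As in the standard shifting argument, *discard* a class that contributes at most $\varepsilon T$ to the cost. The other edges fall into *bands* $\kappa(a,b)\in[s_j,S_j)$, where
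$$S_j=\Theta^{q-1}s_j,\qquad s_{j+1}=\Theta S_j.$$
For each nonempty band $j$, define three functions.

1. Obtain $f_j:P\to[0,\Lambda S_j]$ by applying Lemma 3.3(a) to $f$, with metric $\kappa$, scale $S_j$, and the edges of the band.
2. Let $g_j(x)=\min_{y\in P}\{f_j(y)+\rho(x,y)\}$. It is $1$-Lipschitz for $\rho$, and $0\le g_j\le f_j$.
3. Obtain $h_j$ by applying Lemma 3.3(b) to $g_j$, with metric $\rho$ and scale $\varepsilon s_j$.

Any two values of $h_j$ differ by at most $2\Lambda S_j$. Let $h=\sum_jh_j$.

*The sum is Lipschitz.* Fix $x,y$ and abbreviate $\rho=\rho(x,y)$. Call band $j$ *fine* if $2\Lambda S_j\le\varepsilon\rho$, and *coarse* if $\rho\le\varepsilon s_j/\Lambda$. At most one band is neither, because
$$\varepsilon s_{j+1}/\Lambda\ge\Lambda^3S_j\ge2\Lambda S_j/\varepsilon.\tag{1}$$
The fine bands contribute at most $2\varepsilon\rho$ to $|h(x)-h(y)|$, by a geometric sum. The $k$-th smallest coarse band has $\rho\le\varepsilon s_j/\Lambda^k$, so it contributes at most $\varepsilon^k\rho$. The coarse bands therefore contribute at most $2\varepsilon\rho$ in total.

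Hence $h$ is $(1+4\varepsilon)$-Lipschitz for $\rho$. In particular it defines a function on $G(P)$, and duality gives
$$\frac{1+4\varepsilon}{1-\varepsilon}\,T_G\ge\sum_{(a,b)}\pi(a,b)\big(h(a)-h(b)\big).\tag{2}$$

*Good edges.* Call an edge $(a,b)$ of band $j$ *good* if $\|Ga-Gb\|\le2\|a-b\|$ and
$$\rho(a,y)\ge\min\{\kappa(a,y),\Lambda S_j\}\quad\text{for all }y\in P\text{ with }\kappa(a,y)\ge\varepsilon s_j.\tag{3}$$
The first condition fails with probability at most $\varepsilon^2/2$, by Chebyshev's inequality. For (3), apply Lemma 3.2 with $r=(\varepsilon s_j)^{1/p}$, $R=(\Lambda S_j)^{1/p}$ and $\delta=\varepsilon^2/2$. Our $t$ suffices because $\log(R/r)\le(q/p)\log\Theta$. So each edge that was not discarded is good with probability at least $1-\varepsilon^2$.

Let $(a,b)$ be a good edge of band $j$, and let $\ell=\kappa(a,b)\ge s_j$. For every $y$ we have $f_j(a)-f_j(y)\le\min\{\kappa(a,y),\Lambda S_j\}$. Together with (3), this gives $g_j(a)\ge f_j(a)-\varepsilon s_j$. Since $g_j(b)\le f_j(b)$,
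$$h_j(a)-h_j(b)\ge f_j(a)-f_j(b)-3\varepsilon s_j\ge(1-6\varepsilon)\ell.$$
The bands below $j$ contribute at most $4\Lambda s_j/\Theta\le\varepsilon\ell$ in absolute value. Since $\rho(a,b)\le3\ell$, the bands above $j$ are coarse by (1), and they contribute at most $6\varepsilon\ell$. Thus
$$h(a)-h(b)\ge(1-13\varepsilon)\kappa(a,b).$$

*Conclusion.* Every edge satisfies $h(a)-h(b)\ge-2\kappa_G(a,b)$. So the right side of (2) is at least $(1-13\varepsilon)T-Y$, where
$$Y=\sum_{\text{edges discarded or not good}}\pi(a,b)\big(\kappa(a,b)+2\kappa_G(a,b)\big).$$
The discarded edges contribute at most $3\varepsilon T$ to $\mathbb EY$. By Cauchy–Schwarz, so do the others. Hence $\mathbb ET_G\ge(1-O(\varepsilon))T$.

By Markov's inequality, $Y\le60\varepsilon T$ with probability at least $9/10$, and then $T_G\ge(1-O(\varepsilon))T$. Dividing $\varepsilon$ by a constant finishes the proof. ∎

### 3.1 Proof of Lemma 3.2

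By Lemma 2.3, except with probability $e^{-ct}$, all $y\in P$ with $\|y-a\|>LR$ satisfy $\|Gy-Ga\|\ge R$.

The remaining points lie in $O(\log(4R/r))$ annuli of the form $2^ir\le\|y-a\|<2^{i+1}r$. For one annulus, let $U$ be the set of directions $(y-a)/\|y-a\|$. Normalization is $2/(2^ir)$-Lipschitz on the annulus, so $U$ is covered by $(C/\theta)^D$ balls of radius $\theta$. Hence $w(U)=O(\sqrt D)$.

Lemma 2.2 with $s=\varepsilon\sqrt t/2$ gives $\min_{u\in U}\|Gu\|\ge1-\varepsilon$, except with probability $e^{-\varepsilon^2t/8}$. A union bound over the annuli proves the lemma. ∎

### 3.2 Proof of Lemma 3.3

Both statements become weaker as $\Lambda$ grows, so it suffices to treat two values.

**Case 1: $\Lambda=2n$.** For a finite union of intervals $I\subset\mathbb R$, let $m_I(\tau)$ be the length of $I\cap(-\infty,\tau]$. Both $m_I(\tau)$ and $\tau-m_I(\tau)$ are $1$-Lipschitz in $\tau$.

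For (a), let $I$ be the union of the intervals $[g(b),g(a)]$, and put $g'=m_I\circ g$. The length of $I$ is at most $2ns$, and the given increments are preserved exactly.

For (b), let $I$ be the union of the intervals of radius $s/(2n)$ around the values of $g$, and put $g''=g-m_I\circ g$. The length of $I$ is at most $s$. If $\rho(x,y)\le s/(2n)$, then $g''(x)=g''(y)$.

**Case 2: $p<1$ and $\Lambda=\Lambda_0^q$, where $\Lambda_0=\varepsilon^{-1/(1-p)}$.** Let $\rho_s=\min\{\rho,\,s(\rho/s)^{1/p}\}$. This is an increasing concave function of $\|Ax-Ay\|$ that vanishes at zero, so it is a pseudometric. It satisfies $\rho-s\le\rho_s\le\rho$, and $\rho_s\le\varepsilon^k\rho$ whenever $\rho\le s/\Lambda_0^k$.

The function $g^{(s)}(x)=\min_y\{g(y)+\rho_s(x,y)\}$ is $1$-Lipschitz for $\rho_s$ and lies between $g-s$ and $g$. This proves (b).

For (a), let $s_i=s\Lambda_0^i$ and $\phi_i=g-g^{(s_i)}$ for $i=1,\dots,q$. Then $0\le\phi_i\le s_i$. On a pair at distance $\rho$, the increment of $\phi_i$ has absolute value

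- at most $(1+\varepsilon)\rho$ if $\rho\le s_i/\Lambda_0$;
- at most $\rho$ if $\rho\ge s_i$;
- at most $2\rho$ otherwise, which happens for at most one $i$.

So the average of the $\phi_i$ is $(1+2\varepsilon)$-Lipschitz. On the given pairs, each $\phi_i$ has increment at least $(1-\varepsilon)\rho$. Let $g'$ be this average divided by $1+2\varepsilon$. ∎

## 4 Lower bound for the Earth Mover's Distance

**Theorem 4.1.** *For all integers $t\ge1$ and $\alpha\ge2$ there is $d\le n_0:=\exp(\exp(\alpha^{Ct}))$ with the following property. For every normalized random linear map $G:\mathbb R^d\to\mathbb R^t$, there are a set $P\subset\mathbb R^d$ with $|P|\le n_0$ and $\operatorname{ddim}(P)\le C$, and probability measures $\mu,\nu$ on $P$, such that*
$$\mathbb E\,\mathrm{EMD}(G\mu,G\nu)<\mathrm{EMD}(\mu,\nu)/\alpha.$$

Theorem 1.2 follows by Markov's inequality.

We use the following parameters, where $0\le k\le M$:
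$$\theta=\frac1{50\alpha},\qquad Q=3^t\theta^{-2t-4},\qquad K=160\alpha Q,\qquad\beta=(QK)^{-3},\qquad M=\frac8\beta+1,$$
$$W_k=\Big(\frac{32}\beta\Big)^{M+1-k},\qquad\lambda_k=\frac{4W_k^2}\beta,\qquad\omega=\frac\beta{32\lambda_0},$$
$$\Gamma=\frac{8KQ}\omega,\qquad J=(M+1)\Big(\frac1\omega+1\Big).$$
The numbers $Q,K,M,W_k,1/\omega,\Gamma,J$ are integers, and $KQW_k$ divides $\Gamma$. Both $\Gamma$ and $J$ are at most $\exp(\alpha^{O(t)})$.

The target dimension enters only through the next lemma, which is proved in Section 4.4.

**Lemma 4.2.** *Any $2Q$ orthonormal vectors can be labeled $e_i,e'_i$, for $i\in\mathbb Z_Q$, so that*
$$\mathbb E\min_\tau\frac1Q\sum_i\|Ge_i-Ge'_{\tau(i)}\|\le5\theta,$$
*where $\tau$ ranges over the permutations of $\mathbb Z_Q$.*

### 4.1 The point set

Let $\mathbb R^d=\mathbb R^2\oplus E_1\oplus\dots\oplus E_J$ be an orthogonal sum with $\dim E_j=2Q$. Label an orthonormal basis of each $E_j$ as $e_{j,i},e'_{j,i}$, using Lemma 4.2. Put
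$$\ell_j=\Gamma^{-j},\qquad r_j=K\ell_j.$$
A *level-$j$ square* is a closed square of the grid $\ell_j\mathbb Z^2$ inside $[0,1]^2$.

Let $\gamma_j:\mathbb R\to E_j$ be the continuous $Q$-periodic curve that, for every integer $m$, equals $e'_{j,m}$ on $[m,m+\frac12]$ and is affine on $[m+\frac12,m+1]$. Its speed is at most $\sqrt8$, and $1/\sqrt2\le\|\gamma_j\|\le1$.

We define a tree of *patches*. A patch of level $j$ consists of a level-$j$ square $S$, a map $\sigma:S\to\mathbb R^d$, a *counter* $k$, and a *slope* $s$. The root has $S=[0,1]^2$, the inclusion map, and $k=s=0$.

For $1\le j\le J$, a patch $(S,\sigma,k,s)$ of level $j-1$ has the following children over each level-$j$ square $S'\subset S$.

- The **H-child** has map $\sigma+r_je_{j,i}$, where $S'$ lies in the strip $ir_j\le y\le(i+1)r_j$. Its counter is $0$ and its slope is $s$.
- The **V-child** exists only if $k<M$ and $s\le2$. It has map $\sigma(x,y)+r_j\gamma_j\big(x/(W_kr_j)\big)$. Its counter is $k+1$ and its slope is $s+8/W_k^2$.

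Every patch has $s\le3$. By orthogonality of the $E_j$, its map has horizontal speed at most $\sqrt{1+s}\le2$ and vertical speed $1$.

Let $P$ consist of the images of the four corners of all patches. Then $|P|\le8(2\Gamma^2)^J\le n_0$.

The component of a point $z\in P$ in $E_j$ is its *level-$j$ offset*. The offset has *type* H, V or $0$, according to whether it comes from an H-child, comes from a V-child, or vanishes. Offsets of different types are at distance at least $r_j/\sqrt2$, and so are distinct offsets of type H. The width $W_k$ used at level $j$ is determined by the types at earlier levels.

**Lemma 4.3.** $\operatorname{ddim}(P)=O(1)$.

*Proof.* We follow the covering argument of [OAI26]. Consider a ball in $P$ of radius $R$.

At the levels with $r_j>2R$, all points of the ball have the same types and the same H-offsets. So the base point $(x,y)$, together with the offsets at these levels, is a single $2$-Lipschitz function of $(x,y)$. The offsets at the levels with $r_j\le R/100$ have total norm at most $R/50$. Since $\Gamma\ge200$, at most one level lies between these two ranges.

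Divide the base points of the ball into $O(1)$ cells of diameter at most $R/100$. Within a cell, group the points by their type at the intermediate level, and for type H also by their offset. A cell meets $O(1)$ strips of that level, so there are $O(1)$ groups in total.

Within a group, the intermediate offset is a $1$-Lipschitz function of $x$. Each group therefore has diameter at most $3R/100+2R/50<R/2$. ∎

### 4.2 From transport to a Hilbert-valued map

For the rest of the proof, assume for contradiction that
$$\mathbb E\,\mathrm{EMD}(G\mu,G\nu)\ge\mathrm{EMD}(\mu,\nu)/\alpha\quad\text{for all }\mu,\nu\text{ on }P.\tag{4}$$

Define $f(z)=\frac12\sum r_j$, summing over the levels at which $z$ has type H. This function is $1$-Lipschitz on $P$. Indeed, let $j$ be the first level at which exactly one of $z,z'$ has type H. Then $\|z-z'\|\ge r_j\ge|f(z)-f(z')|$.

**Lemma 4.4.** *There is a random function $g:\mathbb R^d\to\mathbb R$, with square-integrable values, such that $|g(z)-g(z')|\le\|Gz-Gz'\|$ for all $z,z'$, and*
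$$|\mathbb Eg(z)-f(z)/\alpha|\le r_J/(10\alpha)\quad\text{for all }z\in P.$$

*Proof.* Let $\mathcal C\subset\mathbb R^P$ be the set of expectations of square-integrable random functions on $P$ that satisfy this Lipschitz condition. It is convex and is closed under adding constants.

Suppose that $f/\alpha$ is not in the closure of $\mathcal C$. A strictly separating functional must vanish on constants, so after scaling it has the form $\mu-\nu$. Hence
$$\mathrm{EMD}(\mu,\nu)/\alpha\ge\int(f/\alpha)\,d(\mu-\nu)>\sup_{\phi\in\mathcal C}\int\phi\,d(\mu-\nu)\ge\mathbb E\,\mathrm{EMD}(G\mu,G\nu).$$
For the last step, take for each $G$ the optimal potential of least Euclidean norm among those vanishing at a fixed point. This choice is measurable, and it is square-integrable because $G$ is normalized. The displayed inequality contradicts (4).

So a suitable $g$ exists on $P$. Extend it by $g(z)=\min_{z'\in P}\{g(z')+\|Gz-Gz'\|\}$. ∎

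Let $F(z)$ be the random variable $g(z)$, regarded as an element of $L^2$. Since $G$ is normalized, $F:\mathbb R^d\to L^2$ is $1$-Lipschitz.

For a patch $\Pi$ with map $\sigma$, slope $s$ and square $[x_0,x_0+\ell]\times[y_0,y_0+\ell]$, define the mean derivatives
$$u(\Pi)=\frac1{\ell^2}\int_{y_0}^{y_0+\ell}\big(F(\sigma(x_0+\ell,y))-F(\sigma(x_0,y))\big)\,dy,$$
$$v(\Pi)=\frac1{\ell^2}\int_{x_0}^{x_0+\ell}\big(F(\sigma(x,y_0+\ell))-F(\sigma(x,y_0))\big)\,dx.$$
Define also the horizontal and vertical *stretch*
$$A(\Pi)=\|u(\Pi)\|^2-2s,\qquad B(\Pi)=\|v(\Pi)\|^2.$$
The speed bounds give $\|u(\Pi)\|^2\le1+s\le4$, and
$$A(\Pi)\le1-s,\qquad0\le B(\Pi)\le1.\tag{5}$$

Write $\operatorname{avg}_H$ and $\operatorname{avg}_V$ for averages over the H-children and V-children $\Pi'$ of $\Pi$. Put
$$\Delta_H(\Pi)=\operatorname{avg}_H\|u(\Pi')-u(\Pi)\|^2,\qquad\Delta_V(\Pi)=\operatorname{avg}_V\|v(\Pi')-v(\Pi)\|^2.$$

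**Lemma 4.5.** *Let $\Pi$ have counter $k$. Whenever the relevant children exist,*
$$\operatorname{avg}_HA\ge A(\Pi)+\Delta_H(\Pi)-\omega,$$
$$\operatorname{avg}_VA\ge A(\Pi)-\frac{16}{W_k^2}-\omega,\qquad\operatorname{avg}_VB\ge B(\Pi)+\Delta_V(\Pi)-\omega.$$

*Proof.* Let the children have level $j$. The H-children in one row of squares have the same offset, so their values of $u$ telescope to the two ends of the row. There, the maps of the child and the parent differ by $r_j$. Hence
$$\|\operatorname{avg}_Hu-u(\Pi)\|\le2r_j/\ell_{j-1}\le\omega/4.$$
The V-children are restrictions of one continuous map, so they telescope in both directions. The same bound therefore holds for $\operatorname{avg}_Vu-u(\Pi)$ and for $\operatorname{avg}_Vv-v(\Pi)$.

Now apply the identity
$$\operatorname{avg}\|w'\|^2=\|w\|^2+\operatorname{avg}\|w'-w\|^2+2\langle w,\operatorname{avg}w'-w\rangle$$
with $w=u(\Pi)$ or $w=v(\Pi)$. The last term is at least $-\omega$, since $\|w\|\le2$. Finally, the slope is unchanged in an H-child and grows by $8/W_k^2$ in a V-child. ∎

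The next lemma shows that $F$ cannot be nearly affine along both the rows and the columns.

**Lemma 4.6.** *If $\Pi$ has counter $k$ and has V-children, then $W_k^2\Delta_H(\Pi)+\Delta_V(\Pi)\ge\beta$.*

*Proof.* Suppose not. Let the children have level $j$. Drop the index $j$ from $\ell_j,r_j,e_{j,i},e'_{j,i}$, and write $W=W_k$, $u=u(\Pi)$ and $v=v(\Pi)$.

*Choosing rows and columns.* The square of $\Pi$ is tiled by blocks of width $QWr$ and height $Qr$, aligned with the periods of the offsets. Each block contains $Q^2WK^2$ level-$j$ squares. By averaging, the children over some block satisfy
$$\sum_{H}\|u(\Pi')-u\|^2\le\frac{Q^2K^2\beta}W,\qquad\sum_{V}\|v(\Pi')-v\|^2\le Q^2WK^2\beta.\tag{6}$$

For $i=0,\dots,Q-1$, take the lowest row of squares in this block whose H-offset is $re_i$. Let $y_i$ be the height of its bottom side. The row has $QWK$ squares. By (6) and Cauchy–Schwarz, the sum of $\|u(\Pi')-u\|$ over its H-children is at most $\sqrt{Q^3K^3\beta}=1$.

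For $m=0,\dots,Q-1$, the block has $WK/2$ columns of squares on which the V-offset is constantly $re'_m$. By (6), one of them has $\sum\|v(\Pi')-v\|^2\le2Q^2K\beta$. Let $x_m$ be the position of its left side. The column has $QK$ squares, so the sum of $\|v(\Pi')-v\|$ over its V-children is at most $\sqrt{2Q^3K^2\beta}\le1$.

*The crossings.* With $\sigma$ the map of $\Pi$, consider
$$z_{im}=\sigma(x_m,y_i)+re_i,\qquad z'_{im}=\sigma(x_m,y_i)+re'_m.$$
These are corners of children of $\Pi$, so they lie in $P$. They satisfy $f(z_{im})-f(z'_{im})=r/2$.

Sum $\ell\,u(\Pi')$ along row $i$, from $x_0$ to $x_m$. The sum telescopes to the difference between the means of $F$ over two vertical sides. These means are within $\ell$ of $F(z_{im})$ and $F(z_{i0})$, respectively. Hence
$$\|F(z_{im})-F(z_{i0})-(x_m-x_0)u\|\le3\ell.$$
The same argument along column $m$, using horizontal speed at most $2$, gives
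$$\|F(z'_{im})-F(z'_{0m})-(y_i-y_0)v\|\le5\ell.$$
Put $\phi_i=F(z_{i0})-(y_i-y_0)v$ and $\psi_m=F(z'_{0m})-(x_m-x_0)u$. As random variables,
$$X_{im}:=g(z_{im})-g(z'_{im})=\phi_i-\psi_m+\eta_{im},\qquad\text{where }\mathbb E|\eta_{im}|\le8\ell.$$

*Rematching.* Let $\tau$ be an optimal permutation in Lemma 4.2. It depends on $G$. For every outcome, the average of $\phi_i-\psi_m$ over all pairs equals its average over the pairs $(i,\tau(i))$. Therefore
$$\frac1{Q^2}\sum_{i,m}X_{im}\le\frac1Q\sum_iX_{i\tau(i)}+\frac2Q\sum_{i,m}|\eta_{im}|.$$
By Lemma 4.4, $X_{im}\le r\|Ge_i-Ge'_m\|$ and $\mathbb EX_{im}\ge r/(2\alpha)-r/(5\alpha)$. Taking expectations gives
$$\frac{3r}{10\alpha}\le5\theta r+16Q\ell=\frac{2r}{10\alpha},$$
a contradiction. ∎

### 4.3 Increasing the horizontal stretch

**Lemma 4.7.** *Let $\Pi_0$ be a patch of level at most $J-M-1$, with counter $0$ and $A_0:=A(\Pi_0)\ge0$. Then within $M+1$ levels it has a descendant with counter $0$ and $A\ge A_0+\omega$.*

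*Proof.* We build a chain $\Pi_0,\Pi_1,\dots$ in which each patch is a V-child of the previous one. Thus $\Pi_k$ has counter $k$. Writing $A_k=A(\Pi_k)$ and $B_k=B(\Pi_k)$, we maintain
$$B_k+\lambda_k(A_k-A_0)\ge k\beta/4.\tag{7}$$
This holds for $k=0$.

Given $\Pi_k$ with $k\le M$, we stop if one of its H-children has $A\ge A_0+\omega$, since that child is the required descendant. Otherwise, Lemma 4.5 gives
$$A_k-A_0+\Delta_H(\Pi_k)<2\omega.\tag{8}$$

*The patch $\Pi_k$ has V-children.* By (5) and (7), $A_k\ge A_0-1/\lambda_k\ge-1$. So by (5), the slope of $\Pi_k$ is at most $2$. By (7) and (8), $k\beta/4\le1+2\omega\lambda_k\le2$. So $k\le8/\beta<M$.

*The vertical stretch increases.* From (8) and $A_k\ge A_0-1/\lambda_k$,
$$\Delta_H(\Pi_k)<2\omega+\frac1{\lambda_k}\le\frac2{\lambda_k}=\frac\beta{2W_k^2}.$$
Lemma 4.6 now gives $\Delta_V(\Pi_k)\ge\beta/2$.

Let $\Pi_{k+1}$ be a V-child that maximizes $B+\lambda_{k+1}A$. By Lemma 4.5,
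$$B_{k+1}+\lambda_{k+1}(A_{k+1}-A_0)\ge B_k+\lambda_{k+1}(A_k-A_0)+\frac\beta2-\omega(1+\lambda_{k+1})-\frac{16\lambda_{k+1}}{W_k^2}.$$
Since $\lambda_{k+1}\le\lambda_k$ and $A_k-A_0<2\omega$,
$$\lambda_{k+1}(A_k-A_0)\ge\lambda_k(A_k-A_0)-2\omega\lambda_0.$$
The choice of parameters gives $\omega(1+\lambda_{k+1})+2\omega\lambda_0\le4\omega\lambda_0=\beta/8$ and $16\lambda_{k+1}/W_k^2=\beta/16$. So the left side of (7) increases by at least $\beta/2-\beta/8-\beta/16\ge\beta/4$, and (7) holds for $k+1$.

The chain is extended only when $k<M$, so it stops at some $k\le M$. ∎

**Proof of Theorem 4.1.** The root has counter $0$ and $A\ge0$. By the choice of $J$, Lemma 4.7 can be applied $1/\omega+1$ times in succession. This produces a patch with $A>1$, contradicting (5). Hence (4) is false. Together with Lemma 4.3, this proves the theorem. ∎

**Remark 4.8.** The bound also holds for bipartite matching of multisets. Cancel the common mass of $\mu$ and $\nu$ and renormalize. Distinct points of $P$ are at least $\ell_J$ apart, so $\mathrm{EMD}(\mu,\nu)\ge\ell_J$. Round all masses to multiples of $1/n$, where $n=24\alpha|P|/\ell_J$. Since $\operatorname{diam}(P)\le3$, this changes the cost and the expected projected cost by at most $\ell_J/(4\alpha)$. We obtain two multisets of size $n\le\exp(\exp(\alpha^{O(t)}))$ that satisfy Theorem 4.1 with $\alpha/2$ in place of $\alpha$.

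### 4.4 Proof of Lemma 4.2

Split the vectors into $Q$ pairs. In each pair, decide by an independent fair coin which vector is primed.

Partition the ball of radius $1/\theta$ in $\mathbb R^t$ into at most $(3/\theta^2)^t=Q\theta^4$ cells of diameter at most $2\theta$. Within each cell, match as many unprimed images to primed images as possible. These matches cost at most $2\theta Q$ in total.

Let $N$ be the number of unmatched vectors. Given $G$, a cell containing $m$ images has expected imbalance at most $\sqrt m$. By Cauchy–Schwarz, these imbalances sum to at most $\sqrt{2Q\cdot Q\theta^4}$ in expectation. The expected number of images outside the ball is at most $2Q\theta^2$. Thus $\mathbb EN\le4Q\theta^2$.

Match the remaining vectors arbitrarily. This costs at most the sum of the norms of their images. By Cauchy–Schwarz, its expectation is at most $\sqrt{4Q\theta^2\cdot2Q}\le3\theta Q$.

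The expected total cost is at most $5\theta Q$, so some outcome of the coins gives the required labeling. ∎

## 5 Lower bound for exponents $p>1$

When $p>1$, moving mass along a finely subdivided path is almost free. A transport plan can therefore choose the most contracted of many distant gaps. Write $\mathcal W_p=T_p^{1/p}$.

**Theorem 5.1.** *For every $p>1$ there is $c_p>0$ such that the following holds for all large $n$. There are two uniform measures $\mu\ne\nu$ on subsets of a set $P$, with $|P|\le n$ and $\operatorname{ddim}(P)=O(1)$, such that if $n^{-c_p}\le\varepsilon\le1/4$ and $t\le c_p\varepsilon^{-2}\log n$, then a Gaussian JL map satisfies*
$$\mathcal W_p(G\mu,G\nu)\le(1-\varepsilon)\,\mathcal W_p(\mu,\nu)$$
*with probability at least $2/3$.*

*Proof.* Let $e_x,e_y,e_1,\dots,e_Q$ be orthonormal. The *comb* is the segment $[0,Q]e_x$ together with the bent teeth
$$\big(ie_x+[0,1]e_i\big)\cup\big(ie_x+e_i+[0,1]e_y\big),\qquad i=1,\dots,Q.$$
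The *rail* is the segment $[0,Q]e_x+e_y$. Its distance from the comb is $1$.

Let $P$ consist of points at spacing $1/m$ along the comb and the rail, where $m=\lceil(20Q^2)^{p/(p-1)}\rceil$. Then $|P|=4Qm+2$, so we may take $Q=n^{\Omega((p-1)/p)}$. A ball of radius at most $10$ meets $O(1)$ segments, and all of $P$ lies within distance $2$ of a line. Hence $\operatorname{ddim}(P)=O(1)$.

Let $\mu$ be uniform on $P\setminus\{e_y\}$ and $\nu$ uniform on $P\setminus\{0\}$. Rescale so that each atom has mass $1$. One unit of mass must pass from the comb to the rail, so $\mathcal W_p(\mu,\nu)\ge1$.

For any $i$, consider the path that runs from $0$ along the comb to the tip of tooth $i$, crosses to the rail by the step $-e_i$, and follows the rail back to $e_y$. Move each unit on this path one step forward, and leave all other mass in place. Apart from the crossing, this plan makes at most $4Qm$ steps of length $1/m$. If $\|Ge_x\|,\|Ge_y\|,\|Ge_i\|\le5$, then
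$$\mathcal W_p(G\mu,G\nu)\le\|Ge_i\|+(4Qm)^{1/p}\cdot\frac5m\le\|Ge_i\|+\frac1Q.\tag{9}$$

It remains to find a contracted gap. Let $Z$ be a standard Gaussian vector in $\mathbb R^t$, and let $\lambda=1-2\varepsilon$. The event $t-\sqrt t\le\|Z\|^2\le t$ has probability at least a universal constant. A change of variables therefore gives
$$\Pr\big(\|Ge_i\|\le\lambda\big)=\lambda^t\,\mathbb E\Big[e^{(1-\lambda^2)\|Z\|^2/2}\,\mathbf 1_{\|Z\|^2\le t}\Big]\ge c\,\lambda^te^{(1-\lambda^2)(t-\sqrt t)/2}\ge c'e^{-8\varepsilon^2t}.$$
For small $c_p$ and large $n$, this probability is at least $2/Q$, and also $1/Q\le\varepsilon$.

The vectors $Ge_i$ are independent, so one of them has norm at most $1-2\varepsilon$ with probability at least $1-e^{-2}$. By Markov's inequality, $\|Ge_x\|,\|Ge_y\|\le5$ with probability at least $1-2/25$. Both events hold with probability at least $2/3$, and then (9) is at most $1-\varepsilon$. ∎
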